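\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{The largest forest in a hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
How many vertices must be removed from the $n$-dimensional hypercube to destroy all of its cycles? Call this number $\nabla(Q_n)$. Its value was known for $n\leq 8$. We prove that $\nabla(Q_n)=2^{n-1}-A(n-1,3)$ for every $n\geq 2$, where $A(m,3)$ is the size of the largest binary single-error-correcting code of length $m$. This gives explicit values for all $n\leq 16$ and for infinitely many larger $n$. We also show that an induced tree has at most $2^{n-1}+1$ vertices. The main step turns an arbitrary induced forest into a code, using leading terms of vectors attached to a signed and weighted hypercube.
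\end{abstract}

\maketitle

\section{Introduction}

In 1997 \cite{BV}, Beineke and Vandell took up the problem of finding the \emph{decycling number} of the hypercube: the least number of vertices whose removal leaves no cycles. Sets of such vertices are also called \emph{feedback vertex sets}, and under that name they are studied in the theory of interconnection networks \cite{FLP}; see \cite{BB} for a survey. Beineke and Vandell solved the problem up to dimension eight. The bounds in higher dimensions were improved in \cite{BBDLV,FLP,Pike}, but as far as we know no further value has been determined.

We approach the problem through a construction of Malen, Manin and Rold\'an \cite{MMR}. To build polyominoes with many holes, they take one color class of the checkerboard $\Z^d$ and fill in the columns which lie over a single-error-correcting code in $\Z^{d-1}$. The resulting set induces a forest, and the same recipe makes sense in a hypercube. We show that in a hypercube it can also be run backwards: among the filled columns of \emph{any} induced forest there is a code, and the recipe applied to this code gives a forest which is at least as large.

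\subsection{Definitions and results}
The \emph{hypercube} $Q_n$ is the graph on $\F_2^n$ in which two vertices are adjacent if they differ in exactly one coordinate. A set of vertices is a \emph{decycling set} if its complement induces a forest, and $\nabla(Q_n)$ is the smallest size of such a set. We write $A(m,d)$ for the largest size of a subset of $\F_2^m$ in which any two elements differ in at least $d$ coordinates. Our main result is an exact formula.

\begin{thm}\label{thm:main}
For every $n\geq 2$, the largest induced forest in $Q_n$ has $2^{n-1}+A(n-1,3)$ vertices. Equivalently,
\[\nabla(Q_n)=2^{n-1}-A(n-1,3).\]
\end{thm}

The inequality $\nabla(Q_n)\leq 2^{n-1}-A(n-1,3)$ is due to Pike \cite{Pike}, who states it in terms of the equal quantity $A(n,4)$. He also showed that equality holds if and only if $Q_n$ has a minimum decycling set which is independent, and left open whether this is always so. What is new in Theorem \ref{thm:main} is the opposite inequality.

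For comparison, the standard lower bound on $\nabla(Q_n)$ comes from counting edges. Removing a vertex destroys at most $n$ edges, and a forest has fewer edges than vertices, so
\begin{equation}\label{eqn:count}
\nabla(Q_n)\geq 2^{n-1}-\frac{2^{n-1}-1}{n-1}.
\end{equation}
For $n\geq 9$, the refinements of \eqref{eqn:count} that we know of \cite{BBDLV,Pike} gain only a small additive constant. In $\Z^d$, the corresponding count matches the density of the column construction \cite{MMR}. In the hypercube it does not: even when a perfect code is available, the two bounds are about $2^{n-1}/n^2$ apart. Theorem \ref{thm:main} closes this gap in every dimension, including those in which the best code is unknown.

Where the best code is known, we get explicit values.

\begin{cor}\label{cor:values}
If $r\geq 3$ and $2^r-3\leq n\leq 2^r$, then $\nabla(Q_n)=2^{n-1}-2^{n-1-r}$. For $9\leq n\leq 16$, the values are as follows.
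\begin{center}
\begin{tabular}{c|cccccccc}
$n$ & $9$ & $10$ & $11$ & $12$ & $13$ & $14$ & $15$ & $16$\\ \hline
bound \eqref{eqn:count} & $225$ & $456$ & $922$ & $1862$ & $3755$ & $7562$ & $15214$ & $30584$\\
$\nabla(Q_n)$ & $236$ & $472$ & $952$ & $1904$ & $3840$ & $7680$ & $15360$ & $30720$
\end{tabular}
\end{center}
\end{cor}

The extremal forests we construct are highly disconnected. This cannot be avoided:

\begin{thm}\label{thm:components}
An induced forest in $Q_n$ with $c$ connected components has at most $2^{n-1}+c$ vertices. In particular, an induced tree has at most $2^{n-1}+1$ vertices.
\end{thm}

In Section \ref{sec:codes} we collect the facts about codes which give Corollary \ref{cor:values}, and in Section \ref{sec:lower} we build forests from codes. Section \ref{sec:upper} goes in the other direction and completes the proof of Theorem \ref{thm:main}; its main tool is the signed adjacency matrix from Huang's proof of the sensitivity conjecture \cite{Huang}. Section \ref{sec:trees} contains the proof of Theorem \ref{thm:components} and some further consequences.

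\section{Single-error-correcting codes}\label{sec:codes}

The graph distance between two vertices of $Q_m$ is the number of coordinates in which they differ. By a \emph{code} we always mean a subset of $Q_m$ whose elements, the \emph{code words}, are at pairwise distance at least $3$. If one bit of a code word is flipped in transmission, the word can still be recovered, because the balls of radius $1$ around the code words are disjoint.

Each of these balls has $m+1$ elements, so $A(m,3)\leq 2^m/(m+1)$. A code which attains this bound is \emph{perfect}; the Hamming codes are examples for $m=2^r-1$. For other lengths, finding $A(m,3)$ is a classical problem which remains open in general. We record the known values that we use. They are needed only to deduce Corollary \ref{cor:values} from Theorem \ref{thm:main}.

\begin{thm}[\cite{BestBrouwer,BBMOS,Best,OBK}]\label{thm:codes}
If $r\geq 3$ and $2^r-4\leq m\leq 2^r-1$, then $A(m,3)=2^{m-r}$. Moreover,
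\[A(8,3)=20,\qquad A(9,3)=40,\qquad A(10,3)=72,\qquad A(11,3)=144.\]
\end{thm}

\section{Building forests from codes}\label{sec:lower}

Here is the column construction of \cite{MMR}, with $Q_m$ in place of $\Z^{d-1}$. Let $k$ be a positive even integer and let $P_k$ be the path on $\{0,\ldots,k-1\}$. We work in the Cartesian product $Q_m\,\square\,P_k$, which for $k=2$ is $Q_{m+1}$. A vertex $(x,t)$ is \emph{even} or \emph{odd} according to the parity of $x_1+\cdots+x_m+t$. The \emph{column} over $x\in Q_m$ is the set $\{x\}\times P_k$.

Given a code $C\subset Q_m$, let $F(C)$ consist of all even vertices together with the columns over the words of $C$.

\begin{prop}\label{prop:lower}
The set $F(C)$ induces a forest with $\frac{k}{2}\bigl(2^m+|C|\bigr)$ vertices, and its complement is an independent set.
\end{prop}
\begin{proof}
Every column has $k/2$ even and $k/2$ odd vertices, which gives the count. The columns over $C$ are paths, and no two of them are adjacent. Any other vertex $(x,t)$ of $F(C)$ is even, so its neighbors in $F(C)$ lie in these columns. Since $x$ is adjacent to at most one code word, $(x,t)$ has at most one such neighbor. Thus $F(C)$ is a union of disjoint paths with pendant vertices attached, together with some isolated vertices. Its complement contains only odd vertices.
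\end{proof}

Taking $k=2$, $m=n-1$ and a largest code, we get an induced forest in $Q_n$ with $2^{n-1}+A(n-1,3)$ vertices. Its components are stars and isolated vertices, and it is the same forest as in \cite{Pike}.

\section{Upper bound}\label{sec:upper}

Throughout this section, $n=m+1\geq 2$ and $F\subset Q_n$ induces a forest. Our goal is to find a code in $Q_m$ with at least $|F|-2^m$ words.

\subsection{Full and empty columns}
Partition $Q_m$ into three sets $X$, $Y$ and $Z$, according to whether the column over a vertex contains two, one or no vertices of $F$. Then
\begin{equation}\label{eqn:excess}
|F|=2^m+|X|-|Z|.
\end{equation}
Let $G$ be the graph on $X\cup Y$ whose edges are the edges of $Q_m$ with one end in $X$ and the other in $Y$.

\begin{lem}\label{lem:columns}
The set $X$ is independent in $Q_m$, and every component of $G$ is an induced tree in $Q_m$.
\end{lem}
\begin{proof}
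Two adjacent full columns would form a $4$-cycle in $F$, so $X$ is independent.

Suppose that $x\in X$ is adjacent to $y\in Y$. The vertex $(y,t)$ of $F$ over $y$ is adjacent to $(x,t)\in F$. Hence $G$ is a subgraph of the forest obtained from $F$ by contracting each full column to a point, and so $G$ is a forest.

Finally, a path in $G$ alternates between $X$ and $Y$, and it also alternates between the two parity classes of $Q_m$. Two vertices of $Y$ in the same component therefore have the same parity, and are not adjacent in $Q_m$. So each component is an induced subgraph of $Q_m$.
\end{proof}

Let $T_1,\ldots,T_s$ be the components of $G$ which meet $X$, and put $X_i=X\cap T_i$ and $Y_i=Y\cap T_i$. The sets $X_i$ partition $X$, the sets $Y_i$ are pairwise disjoint, and
\begin{equation}\label{eqn:nbrs}
\text{every neighbor in $Q_m$ of a vertex of $X_i$ lies in $Y_i\cup Z$.}
\end{equation}

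For the forest $F(C)$ we have $X=C$ and $Z=\emptyset$. In general, $X$ may be far from being a code. For example, let $m=4$, let $X$ consist of the eight vertices of odd weight, and let $Y=\{0000,1111\}$. This describes a forest with $18$ vertices in $Q_5$, which is the maximum. Here $24$ pairs in $X$ are at distance $2$, although there are only six empty columns. Since one empty column can account for many such pairs, we will count with linear algebra.

\subsection{The signed hypercube}
Let $\mathbf e_1,\ldots,\mathbf e_m$ be the unit coordinate vectors, regarded as elements of $\F_2^m$, $\Z^m$ or $\R^m$ as appropriate. Give $\R^{Q_m}$ the inner product for which the indicator functions $\delta_x$ of the vertices are orthonormal. Define linear maps $\gamma_1,\ldots,\gamma_m$ by
\[\gamma_k\delta_x=(-1)^{x_1+\cdots+x_{k-1}}\,\delta_{x+\mathbf e_k}.\]
The sign does not depend on $x_k$, so $\gamma_k$ is symmetric and $\gamma_k^2=I$. If $k<l$, flipping $x_k$ changes the sign in $\gamma_l$, whereas flipping $x_l$ does not change the sign in $\gamma_k$. Hence $\gamma_k\gamma_l=-\gamma_l\gamma_k$.

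For $a\in\R^m$, put
\[B(a)=a_1\gamma_1+\cdots+a_m\gamma_m.\]
The matrix $B(1,\ldots,1)$ is, up to a choice of signs, the one used by Huang \cite{Huang}; weighted versions appear in \cite{Karasev,Mathews}. The relations above give $B(a)B(b)+B(b)B(a)=2(a\cdot b)I$, that is,
\begin{equation}\label{eqn:clifford}
\langle B(a)u,B(b)v\rangle+\langle B(b)u,B(a)v\rangle=2(a\cdot b)\langle u,v\rangle
\end{equation}
for all $u,v\in\R^{Q_m}$. In particular, writing $|a|$ for the Euclidean length of $a$,
\begin{equation}\label{eqn:norm}
B(a)^2=|a|^2I\qquad\text{and}\qquad\|B(a)u\|=|a|\,\|u\|.
\end{equation}

We use the following form of the Perron--Frobenius theorem \cite[Theorem 8.4.4]{HJ}: if a real symmetric matrix has nonnegative entries, and its nonzero off-diagonal entries define a connected graph, then its largest eigenvalue is simple.

\begin{lem}\label{lem:PF}
Suppose that $S\subset Q_m$ induces a forest with $c$ components, and that all coordinates of $a\in\R^m$ are nonzero. Then the vectors $u$ which are supported on $S$ and satisfy $B(a)u=|a|u$ form a space of dimension at most $c$.
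\end{lem}
\begin{proof}
Let $M$ be the principal submatrix of $B(a)$ on $S$. Each such $u$ satisfies $Mu=|a|u$, and by \eqref{eqn:norm} no eigenvalue of $M$ exceeds $|a|$. The matrix $M$ is block diagonal, with one block for each component of $S$, and the nonzero entries of a block correspond exactly to the edges of a tree. Working outward from a root of this tree, we can choose a diagonal matrix of signs which conjugates the block to a nonnegative matrix. So the largest eigenvalue of each block is simple, and each block contributes at most one to the multiplicity of $|a|$.
\end{proof}

\subsection{One vector for each tree}
For $a\in\R^m$, define
\[K(a)=\{u\in\R^{Q_m}: u\text{ is supported on $X$ and }B(a)u\text{ vanishes on }Z\},\]
and let $K_i(a)$ consist of the elements of $K(a)$ which are supported on $X_i$. Since $K(a)$ is cut out of $\R^X$ by $|Z|$ linear equations,
\begin{equation}\label{eqn:dim}
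\dim K(a)\geq |X|-|Z|.
\end{equation}
By \eqref{eqn:nbrs}, if $u\in K_i(a)$ then $B(a)u$ is supported on $Y_i$.

\begin{lem}\label{lem:split}
If all coordinates of $a$ are nonzero, then $K(a)=K_1(a)\oplus\cdots\oplus K_s(a)$, and each $K_i(a)$ has dimension at most $1$.
\end{lem}
\begin{proof}
Write $B=B(a)$. Let $u\in K(a)$, and write $u=\sum_i u_i$ with $u_i$ supported on $X_i$. By \eqref{eqn:nbrs}, we have $Bu_i=y_i+z_i$ with $y_i$ supported on $Y_i$ and $z_i$ supported on $Z$. Since $Bu$ vanishes on $Z$, it equals $\sum_i y_i$. The $y_i$ have disjoint supports, so by \eqref{eqn:norm},
\[\sum_i\|y_i\|^2=\|Bu\|^2=|a|^2\sum_i\|u_i\|^2=\sum_i\|Bu_i\|^2=\sum_i\|y_i\|^2+\sum_i\|z_i\|^2.\]
Therefore every $z_i$ is zero, which means that $u_i\in K_i(a)$. This proves the first claim.

Now let $u\in K_i(a)$. The vector $u'=|a|u+Bu$ is supported on $T_i$, and $Bu'=|a|u'$ by \eqref{eqn:norm}. The linear map $u\mapsto u'$ is injective, because $u'$ agrees with $|a|u$ on $X_i$. By Lemmas \ref{lem:columns} and \ref{lem:PF}, its image has dimension at most $1$.
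\end{proof}

We now let the weights vary. A \emph{polynomial vector} is a finite sum of terms $\kappa\, a^\mu\delta_x$, where $\kappa\in\R$, $x\in Q_m$, $\mu\in\Z_{\geq0}^m$ and $a^\mu=a_1^{\mu_1}\cdots a_m^{\mu_m}$. Call an index $i$ \emph{active} if there is a nonzero polynomial vector $v_i$ such that $v_i(a)\in K_i(a)$ for all $a\in\R^m$.

\begin{lem}\label{lem:active}
At least $|X|-|Z|$ indices are active.
\end{lem}
\begin{proof}
Let $N_i(a)$ be the submatrix of $B(a)$ with rows $Z$ and columns $X_i$, so that $K_i(a)$ is its kernel. If the columns of $N_i$ are linearly dependent over the field $\R(a_1,\ldots,a_m)$, then clearing denominators shows that $i$ is active. So for each inactive $i$, some $|X_i|\times|X_i|$ minor of $N_i$ is a nonzero polynomial. Choose $a\in\R^m$ with nonzero coordinates at which none of these finitely many polynomials vanishes. Then $K_i(a)=0$ for every inactive $i$. By Lemma \ref{lem:split}, the number of active indices is at least $\dim K(a)$, and \eqref{eqn:dim} finishes the proof.
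\end{proof}

\subsection{From vectors to code words}
Two distinct vertices $w$ and $w'$ are at distance $2$ exactly when $\langle\gamma_k\delta_w,\gamma_l\delta_{w'}\rangle\neq0$ for some $k$ and $l$. The next lemma says that, in this sense, the vectors $v_i(a)$ already behave like the words of a code. (Its conclusion resembles the Knill--Laflamme conditions for quantum codes \cite{KL}.) The proof compares two different choices of weights and then lets one tend to the other.

\begin{lem}\label{lem:orth}
Let $i\neq j$ be active, and let $v_i$ and $v_j$ be any polynomial vectors as in the definition. Then for all $1\leq k,l\leq m$ and all $a\in\R^m$,
\[\langle\gamma_kv_i(a),\gamma_lv_j(a)\rangle=0.\]
\end{lem}
\begin{proof}
Let $a,b\in\R^m$, and put $u=v_i(a)$ and $v=v_j(b)$. By \eqref{eqn:nbrs}, the vector $\gamma_ku$ is supported on $Y_i\cup Z$, while $B(b)v$ is supported on $Y_j$. Hence
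\begin{equation}\label{eqn:first}
\langle\gamma_ku,B(b)v\rangle=0.
\end{equation}
In the same way, $B(a)u$ is supported on $Y_i$ and $\gamma_kv$ on $Y_j\cup Z$, so $\langle B(a)u,\gamma_kv\rangle=0$. Also $\langle u,v\rangle=0$, since $X_i$ and $X_j$ are disjoint. Applying \eqref{eqn:clifford} to the weights $\mathbf e_k$ and $a$, we get
\begin{equation}\label{eqn:second}
\langle\gamma_ku,B(a)v\rangle=2a_k\langle u,v\rangle-\langle B(a)u,\gamma_kv\rangle=0.
\end{equation}
Subtracting \eqref{eqn:second} from \eqref{eqn:first} gives $\langle\gamma_ku,B(b-a)v\rangle=0$. Now take $b=a+t\mathbf e_l$ with $t\neq0$, and divide by $t$:
\[\langle\gamma_kv_i(a),\gamma_lv_j(a+t\mathbf e_l)\rangle=0.\]
Since $v_j$ is continuous, the lemma follows by letting $t\to0$.
\end{proof}

It remains to replace each vector by a single vertex. We do this by passing to leading terms, as in the theory of Gr\"obner bases.

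\begin{prop}\label{prop:code}
One can choose a vertex $w_i\in X_i$ for each active $i$ so that the chosen vertices form a code.
\end{prop}
\begin{proof}
Define the \emph{class} of a term $\kappa\,a^\mu\delta_x$ to be $x+\mu\in\F_2^m$, where $\mu$ is reduced modulo $2$. Multiplying by $a_k\gamma_k$ adds $\mathbf e_k$ to both $x$ and $\mu$, so $B(a)$ preserves classes. Consequently, if $B(a)v_i(a)$ vanishes identically on $Z$, then the same is true of the sum of the terms of $v_i$ in any one class. Replacing $v_i$ by a nonzero such sum, we may assume that all of its terms have the same class $\xi_i$. Each monomial then occurs at only one vertex:
\[v_i(a)=\sum_\mu\kappa_{i,\mu}\,a^\mu\,\delta_{\xi_i+\mu}.\]
Let $\mu(i)$ be the lexicographically largest exponent with $\kappa_{i,\mu(i)}\neq0$, and put $w_i=\xi_i+\mu(i)$. This vertex lies in $X_i$, because $v_i$ is supported there.

Let $i\neq j$ be active. The vertices $w_i$ and $w_j$ are distinct, and they are not adjacent because $X$ is independent. Suppose that they are at distance $2$. Then $w_i+\mathbf e_k=w_j+\mathbf e_l$ for some $k$ and $l$. Consider the coefficient of $a^{\mu(i)+\mu(j)}$ in the polynomial $\langle\gamma_kv_i(a),\gamma_lv_j(a)\rangle$. If $\mu\leq\mu(i)$ and $\mu'\leq\mu(j)$ in the lexicographic order, then $\mu+\mu'=\mu(i)+\mu(j)$ only when $\mu=\mu(i)$ and $\mu'=\mu(j)$. So this coefficient is
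\[\kappa_{i,\mu(i)}\,\kappa_{j,\mu(j)}\,\langle\gamma_k\delta_{w_i},\gamma_l\delta_{w_j}\rangle=\pm\,\kappa_{i,\mu(i)}\,\kappa_{j,\mu(j)}\neq0.\]
This contradicts Lemma \ref{lem:orth}. Hence $w_i$ and $w_j$ are at distance at least $3$.
\end{proof}

In the example following \eqref{eqn:nbrs}, the two vectors are $B(a)\delta_{0000}$ and $B(a)\delta_{1111}$. Both have leading monomial $a_1$, and the resulting code is $\{1000,0111\}$.

By Lemma \ref{lem:active} and Proposition \ref{prop:code}, we have $|X|-|Z|\leq A(m,3)$. So \eqref{eqn:excess} gives
\[|F|\leq 2^{n-1}+A(n-1,3).\]
Together with Proposition \ref{prop:lower}, this proves Theorem \ref{thm:main}. Corollary \ref{cor:values} now follows from Theorem \ref{thm:codes}.

\section{Trees, tubes and percolation}\label{sec:trees}

We first prove Theorem \ref{thm:components}. Recall the statement:

\begin{thm*}
An induced forest in $Q_n$ with $c$ connected components has at most $2^{n-1}+c$ vertices.
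\end{thm*}
\begin{proof}
We begin as in \cite{Huang}. Let $B=B(1,\ldots,1)$, now acting on $\R^{Q_n}$. Since $B^2=nI$ and $B$ has trace zero, its eigenspace for the eigenvalue $\sqrt n$ has dimension $2^{n-1}$. If $F$ is the forest, the vectors in this eigenspace which are supported on $F$ form a space of dimension at least $|F|-2^{n-1}$. By Lemma \ref{lem:PF}, applied in $Q_n$, this dimension is at most $c$.
\end{proof}

The bound is attained by $F(C)$ whenever $C$ is a perfect code, since $F(C)$ then consists of $|C|$ stars and has no isolated vertices.

Theorem \ref{thm:main} also shows that the column construction remains optimal for longer columns.

\begin{cor}
For every $m\geq1$ and every even $k\geq 2$, the largest induced forest in $Q_m\,\square\,P_k$ has $\frac k2\bigl(2^m+A(m,3)\bigr)$ vertices.
\end{cor}
\begin{proof}
The lower bound is Proposition \ref{prop:lower}. For the upper bound, cut the graph into $k/2$ copies of $Q_{m+1}$ and apply Theorem \ref{thm:main} to each.
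\end{proof}

Next we restate the main theorem in two other settings. By Proposition \ref{prop:lower}, it shows that every hypercube has a minimum decycling set which is independent; this answers the question left open in \cite{Pike}. It also solves an extremal problem in \emph{$r$-neighbor bootstrap percolation}, the process in which a vertex becomes infected once it has $r$ infected neighbors. For $r=n-1$, a set fails to infect all of $Q_n$ exactly when its complement contains a nonempty subgraph of minimum degree at least $2$, that is, when its complement contains a cycle. So the smallest set which infects $Q_n$ under this rule has $2^{n-1}-A(n-1,3)$ vertices.

We end with two questions which our argument does not answer. The first is to describe all the largest forests. As the example in Section \ref{sec:upper} shows, they need not be unions of stars and isolated vertices. The second is whether $Q_n$ has an induced tree with $2^{n-1}+1$ vertices for every $n$. It does for $n\leq3$; in $Q_3$ one can take the path $000$, $100$, $110$, $111$, $011$. We do not know what happens in general.

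\end{document}
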